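# Parallel analog quantum simulation with independent interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A homogeneous quantum gas can be divided into many quantum-simulation units, each with its own density, temperature and potential. The units share one magnetic field, however, and therefore one scattering length. In this work, we show that the trapping light can also give each unit its own time-dependent interaction. First, dilating the boxes reproduces any set of interaction schedules of a common sign exactly. Second, when the field alternates across the resonance and the boxes breathe in step with it, a single field waveform reproduces arbitrary schedules of either sign in any number of units. We prove that the infidelity of the full many-body state is $O(n^{-1/2})$ after $n$ resonance crossings, and that no protocol based on bounded dilations has a better worst-case exponent. For weakly interacting condensates, a sinusoidal version gives Josephson junctions with individually chosen charging energies of either sign. The results are theoretical and concern contact interactions in ideal box potentials.

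## I. Introduction

The strength and sign of the interactions largely decide what a quantum many-body system does. Tuning them is therefore a basic requirement of analog quantum simulation [1]. In ultracold gases this is done with a magnetic Feshbach resonance, while optical box potentials provide the homogeneous samples needed to study bulk matter [2].

Hernández-Rajkov *et al.* recently turned one such sample into an array of quantum-simulation units (QSUs) [3]. With two digital micromirror devices (DMDs), they set the density, temperature, phase and potential of each unit separately. The scattering length $a$ remains common to the array. Fixed boxes of different density have different values of $1/k_Fa$, but these values share one sign and one time dependence. A BCS superfluid and a molecular condensate, for example, cannot be simulated side by side.

Local scattering lengths have been produced optically [4–6], using species-specific transitions and at the price of photon scattering. In lattices, the local site curvature has been proposed as a control of the on-site interaction [7]. The work closest to ours is the scaling solution of Castin [8] and the exact mapping of Wamba, Pelster and Anglin [9], which trades a time-dependent interaction for a time-dependent trap. That mapping preserves the sign of the interaction. We also borrow an idea from Clark *et al.* [10], who synchronized an interaction modulation with micromotion in a shaken lattice to create a gauge field.

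In this work, we prove that a uniform field and scalar optical potentials suffice to program the interaction of every QSU independently. We first apply the known mapping unit by unit, which settles schedules of a common sign (Theorem 1). Our main result removes the sign restriction, with an error bound for the strongly interacting many-body dynamics (Theorem 2) and a matching lower bound (Theorem 3). We then adapt the scheme to atomic Josephson junctions.

## II. Multiplexing in co-moving frames

We consider $K$ isolated units and set $\hbar=m=1$. Each holds a two-component Fermi gas in a hard-wall box $D_j$, which may also be all of space. Let $\kappa=1/a$. When two unlike atoms approach, the wave function is proportional to $1/r-\kappa+o(1)$. As a quadratic form, the Hamiltonian of one unit is

$$H(\kappa)=H_0-\kappa W+V. \tag{1}$$

Here $H_0$ is the self-adjoint Hamiltonian at resonance, $4\pi W\ge0$ is Tan's contact [11], and $V=\sum_i v(\mathbf r_i)$ with $v$ bounded and nonnegative.

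Our error bound uses only one property of this model, its stability:

$$H_0-\kappa W\ge -B\kappa^2\qquad(\kappa\ge0). \tag{2}$$

Goto has proved that, for equal masses, the zero-range form is bounded below by a constant times the particle number [12]. For $N$ atoms per spin state and $a>0$, its infimum in free space is exactly $-N/a^2$. Walls only raise the energy, so we may take $B=N$ for a balanced gas.

Theorems 1 and 2 also cover $N$ particles in one dimension with coupling $g=-\kappa$. There $W=\sum_{i<l}\delta(x_i-x_l)$ and $B=N(N^2-1)/24$ [13].

The task is to simulate in unit $j$ a prescribed schedule $\bar\kappa_j(\tau)$, $v_j(\mathbf r,\tau)$, while the laboratory supplies a single $\kappa(t)$. We take the schedules to be smooth in $\tau$, uniformly in $\mathbf r$.

To this end, we dilate box $j$ about its center by a factor $\lambda_j(t)>0$ and project inside it the potential

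$$U_j(\mathbf r,t)=\frac{v_j(\mathbf r/\lambda_j,\tau_j)}{\lambda_j^2}-\frac{\ddot\lambda_j}{2\lambda_j}r^2,\qquad \frac{d\tau_j}{dt}=\frac1{\lambda_j^2}. \tag{3}$$

We call this a *dilation protocol*. Following Refs. [8, 9], we write the laboratory wave function of one unit as

$$\Psi(X,t)=\lambda^{-M/2}\,e^{i\dot\lambda|X|^2/2\lambda}\,\psi(X/\lambda,\tau), \tag{4}$$

where $X$ collects all $M$ atomic coordinates.

On substitution in the Schrödinger equation, the terms containing $\dot\lambda$ cancel among themselves. The term containing $\ddot\lambda$ cancels the harmonic part of Eq. (3). The phase in Eq. (4) is quadratic in each pair distance, so it does not affect the contact condition. Finally, $1/r-\kappa=\lambda^{-1}(\lambda/r-\lambda\kappa)$. The co-moving state $\psi$ therefore evolves in its own time $\tau_j$, in the fixed box $D_j$, with potential $v_j$ and coupling

$$\kappa_j=\lambda_j\kappa. \tag{5}$$

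This holds for any state and any speed of dilation. An *in situ* image shows the co-moving state magnified by the known factor $\lambda_j$.

The protocol fits the two-DMD geometry of Ref. [3], which produces potentials $U_v(x,y)+U_h(x,z)$. For cuboid boxes, Eq. (3) has this form whenever $v_j$ does, since $r^2=(x^2+y^2)+z^2$. A uniform offset makes the potential repulsive. The units are addressed separately if their shadows are disjoint in both projections, as in a row along $x$ or in several rows at different heights.

## III. Local interaction control

**Theorem 1.** *Suppose that either*

*(a) all $\bar\kappa_j$ are nonzero and have the same sign, or*

*(b) each $\bar\kappa_j$ has a single, simple zero at $\tau=0$, and all cross it in the same direction.*

*Then a dilation protocol realizes all $K$ schedules exactly.*

*Proof.* In case (a), hold $\kappa$ at a constant of that sign. Set $\lambda_j=\bar\kappa_j/\kappa$ and $t=\int\lambda_j^2\,d\tau_j$.

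In case (b), ramp the field as $\kappa=\beta t$ in the common direction, and write $\bar\kappa_j=\beta\tau k_j(\tau)$ with $k_j>0$. Define the clock of unit $j$ by

$$t=\tau\Big[3\int_0^1 x^2k_j(x\tau)^2\,dx\Big]^{1/3}.$$

This function is smooth and satisfies $\beta^2t^3/3=\int_0^\tau\bar\kappa_j^2\,d\tau'$. Differentiation gives $\kappa^2\,dt/d\tau=\bar\kappa_j^2$. Hence $dt/d\tau>0$ for $\tau\neq0$, and at $\tau=0$ it equals $k_j(0)^{2/3}>0$. With $\lambda_j=(dt/d\tau)^{1/2}$, Eq. (5) gives $\kappa_j=\bar\kappa_j$. ∎

At a fixed field, one unit can thus undergo an interaction ramp while a second is modulated and a third serves as a static reference. Their clocks differ, but staggered starting times align the readout. The controls depend on neither atom number nor temperature, so drifts in these quantities require no recalibration.

As an example, take a $^6$Li unit of size $20\times16\times20\ \mu\mathrm m^3$, similar to those of Ref. [3], with room to expand. The ramp $\lambda=1+\sin^2(\pi t/2t_r)$ doubles the simulated $1/a$ in a time $t_r$. At a corner, initially at distance $r_0$ from the center, the harmonic term has magnitude at most $\pi^2mr_0^2/2t_r^2$. For $t_r=2$ ms this is $h\times4.9$ kHz, below the Fermi energy $h\times7$ kHz of that experiment. The ramp spans 34 frames of its DMDs.

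## IV. Parallel simulation on both sides of the resonance

By Eq. (5), all units have the same sign of $\kappa_j$ at each instant. Their clocks, however, need not run at the same rate. A unit that contracts while $\kappa>0$ and expands while $\kappa<0$ spends most of its own time on the BEC side. Its neighbor can do the opposite.

Let $\sigma(t)=\pm1$ flip at the times of a Poisson process of rate $\nu$. The sequence is drawn before the run, so no feedback is involved. We use random flips because a periodic drive could resonate with a transition in the box. The protocol is

$$\kappa(t)=\kappa_0\,\sigma(t),\qquad \frac1{\lambda_j}=\sqrt{1-\epsilon_j^2}+\sigma\epsilon_j,\qquad \epsilon_j=\frac{\bar\kappa_j(\tau_j)}{\kappa_0}. \tag{6}$$

Averaging over $\sigma$ gives $\langle d\tau_j/dt\rangle=1$ and $\langle\kappa_j\,d\tau_j/dt\rangle=\bar\kappa_j$. On average, each unit has the desired coupling and all clocks agree.

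This average alone proves nothing, because $W$ is singular and every flip breaks pairs into states of arbitrarily high energy. Let $\psi(t)$ be the co-moving state of the whole array at laboratory time $t$. Let $\bar\psi(t)$ be the state produced by the target schedules from the same initial state.

**Theorem 2.** *Let the schedules be given on $[0,2T]$ with $|\bar\kappa_j|\le\kappa_0/3$, and let the initial state be normalized and of finite energy. There are constants $C$ and $\nu_0$ such that, for $\nu\ge\nu_0$,*

$$\mathbb E\,\sup_{t\le T}\|\psi(t)-\bar\psi(t)\|^2\le C\,\nu^{-1/2}. \tag{7}$$

*In units with $\kappa_0=1$, both constants are bounded by polynomials in $K$, $T$, the atom numbers, the largest energy reached by a target unit, and the maximal time derivatives of the schedules. They have no other dependence on the boxes.*

The proof is in Appendix A. The initial state may be entangled across units, and thermal states are covered by purification. One field waveform serves all units and all schedules. The dilations stay between $0.78$ and $1.65$, and they approach 1 as $\kappa_0$ grows. Appendix A also shows that the jumps in Eq. (6) can be replaced by smooth ramps with arbitrarily small extra error.

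By Markov's inequality, at least half of all draws have both at most $n=4\nu T$ flips and squared error at most $4C\nu^{-1/2}$. Their infidelity $1-|\langle\bar\psi|\psi\rangle|^2$ is therefore $O(n^{-1/2})$ throughout the run. No other waveform improves this exponent in general.

**Theorem 3.** *Fix $b,T,\kappa_0>0$ and $L\ge1$. Take two units, each holding one pair of unlike atoms in free space, with targets $\bar\kappa_1=b$, $\bar\kappa_2=-b$ and $v_j=0$. There are a finite-energy initial state and a constant $c>0$ with the following property. Every piecewise smooth dilation protocol with $|\kappa|\le\kappa_0$ and $L^{-1}\le\lambda_j\le L$, in which $\kappa$ changes sign at most $n$ times, satisfies*

$$\sup_{t\le T}\big(1-|\langle\bar\psi(t)|\psi(t)\rangle|^2\big)\ge\frac{c}{\sqrt{n+1}}. \tag{8}$$

The proof, in Appendix B, is nonperturbative. For $\kappa_0\ge3b$ and $L\ge2$, this example is also covered by Theorem 2, so the two bounds match up to constants. The unavoidable error is pair breaking, the process also used in magnetic-modulation spectroscopy [14].

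Opposite signs are therefore costly in a strongly interacting gas. The flips must be much faster than the Fermi time, which the 17 kHz DMDs of Ref. [3] cannot achieve at their densities. For that apparatus, Theorem 1 is the directly usable result.

## V. Parallel Josephson junctions with independent charging energies

The cost is lower for an atomic condensate near a zero crossing of $a$. We describe it by the Gross–Pitaevskii equation with coupling $g=4\pi a$. The transformation (4), with $M=3$, turns this coupling into $g/\lambda_j$. We choose

$$g(t)=g_1\cos\Omega t,\qquad \lambda_j^{-2}=1+s_j\cos\Omega t,\qquad |s_j|<1.$$

All clocks then agree after every period. Averaged over the unit's own time, the coupling is

$$\bar g_j=\frac{g_1}{2\pi}\int_0^{2\pi}\cos x\,(1+s_j\cos x)^{3/2}\,dx=\tfrac34\,g_1s_j+O(s_j^3). \tag{9}$$

Appendix C shows that the order parameter follows the equation with coupling $\bar g_j$, with a norm error $O(1/\Omega)$.

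For a homogeneous junction of volume $\mathcal V$, the charging energy is $E_C\approx4\bar g_j/\mathcal V$ [3]. Junctions of identical simulated geometry can thus be repulsive, noninteracting or attractive in the same run, while their barriers set the tunneling.

Breathing by about $\pm10\%$ ($s_j=\pm0.2$) gives $\bar g_j\approx\pm0.15\,g_1$. For $^7$Li in a $30\times14\times14\ \mu\mathrm m^3$ box and $\Omega=2\pi\times500$ Hz, the harmonic term at a corner is about $m\Omega^2|s_j|r_0^2/4\approx h\times3$ kHz.

## VI. Conclusions

We have shown that a shared magnetic field does not force the units of a multiplexed gas to simulate the same interaction. The coupling, including its sign and time dependence, can be programmed unit by unit with the trapping light. The control is exact for a common sign. For arbitrary signs, it converges at the best worst-case rate available to bounded dilations.

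Combined with the local temperature control of Ref. [3], the exact scheme would allow a family of interaction ramps or modulation frequencies to be compared in a single image. Our analysis assumes isolated units and ideal walls. Finite optical resolution, and tunnel links between units that dilate differently, remain to be studied.

## Data Availability

No experimental or numerical data were generated.

## Appendix

### A. Proof of Theorem 2

We adapt the corrector method for random evolutions [15] to a singular interaction. Randomization plays a similar role in digital simulation [16].

Set $\kappa_0=1$, and take $B\ge1$ and $\nu\ge\nu_0=8B$. We first treat one unit, with the others as spectators. Primes denote $d/d\tau$. The symbol $\lesssim$ hides factors that are polynomial in the quantities listed in the theorem.

By Eq. (2), $W$ is infinitesimally form bounded relative to $H_0$, so all $H(\kappa)$ share one form domain $Q$. We use Kisyński's theorem [17]: a continuously differentiable family of such forms has a unitary propagator, and solutions starting in $Q$ are continuous in $Q$ and continuously differentiable in its dual.

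*1. The flips in the unit's own time.* Define

$$s=2\epsilon\sqrt{1-\epsilon^2},\qquad p_\sigma=\frac{1}{2\lambda_\sigma^2}=\frac{1+\sigma s}2,\qquad \gamma=\frac{2\nu}{1-s^2}.$$

As a function of $\tau$, the sign is a Markov chain that leaves $\sigma$ at rate $\nu\lambda_\sigma^2=\gamma p_{-\sigma}$.

Let $\kappa_\sigma=\sigma\lambda_\sigma$ and $f_\sigma=\kappa_\sigma-\bar\kappa$. The Hamiltonian is $H_\sigma=\bar H-f_\sigma W$, where $\bar H$ is the target. Since $|\epsilon|\le1/3$, we have $|\kappa_\sigma|,|f_\sigma|\le2$ and $2\nu\le\gamma\le4\nu$. Equation (6) gives $\sum_\sigma p_\sigma\kappa_\sigma=\epsilon=\bar\kappa$, that is,

$$p_+f_++p_-f_-=0. \tag{A1}$$

*2. Resolvent bounds.* For $|k|\le2\le y$, Eq. (2) at $\kappa=k+y$ gives $yW\le H(k)+4By^2$. Choosing $4By^2=\gamma$ yields

$$W\le2(B/\gamma)^{1/2}(H_\sigma+\gamma).$$

Write the positive form $W$ as $\Gamma^\dagger\Gamma$, and let $R_\sigma=(H_\sigma+i\gamma)^{-1}$. For $x\ge-\gamma$ we have $(x+\gamma)/|x+i\gamma|\le\sqrt2$ and $(x+\gamma)/|x+i\gamma|^2\le2/\gamma$. The spectral theorem then gives

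$$\|\Gamma R_\sigma\Gamma^\dagger\|\le3B^{1/2}\gamma^{-1/2},\qquad \|R_\sigma\Gamma^\dagger\|\le2B^{1/4}\gamma^{-3/4}. \tag{A2}$$

*3. Smoothing the target.* Let $A=\bar H+16B+1$. The case $y=2$ above gives $A\ge1+2W$. Consequently $\|A^{-1/2}A'A^{-1/2}\|\lesssim1$, and $\|A^{1/2}\bar\psi\|\lesssim1$ by hypothesis.

Put $\Lambda=\nu^{1/2}$ and $\phi=\Lambda(A+\Lambda)^{-1}\bar\psi$. Then

$$\phi'=-i\bar H\phi+\rho,\qquad \rho=-\Lambda(A+\Lambda)^{-1}A'(A+\Lambda)^{-1}\bar\psi.$$

Using $\|A^{1/2}(A+\Lambda)^{-1}\|\le\Lambda^{-1/2}$ and $\|A(A+\Lambda)^{-1}\|\le1$, we obtain

$$\|\phi-\bar\psi\|+\|\rho\|\lesssim\nu^{-1/4},\qquad\|\Gamma\phi\|\lesssim1,\qquad\|\Gamma\phi'\|\lesssim\nu^{1/2}. \tag{A3}$$

*4. The corrector.* Define $\chi_\sigma=f_\sigma R_\sigma W\phi$, so that

$$H_\sigma(\phi+\chi_\sigma)=\bar H\phi-i\gamma\chi_\sigma. \tag{A4}$$

By Eq. (A1) and the resolvent identity, its weighted mean is of second order in $W$:

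$$\bar\chi=\sum_\sigma p_\sigma\chi_\sigma=p_+f_+(\kappa_+-\kappa_-)\,R_+WR_-W\phi.$$

We also have $R_\sigma'=-R_\sigma(V'-\kappa_\sigma'W+i\gamma')R_\sigma$, with $\|R_\sigma\|\le1/\gamma$ and $|\gamma'|\lesssim\nu$. Hence $\|R_\sigma'\Gamma^\dagger\|\lesssim\nu^{-3/4}$. Equations (A2) and (A3) now give

$$\|\chi_\sigma\|\lesssim\nu^{-3/4},\qquad\gamma\|\bar\chi\|+\|\chi_\sigma'\|\lesssim\nu^{-1/4}. \tag{A5}$$

*5. The error.* Let $e=\psi-\phi-\chi_\sigma$. Between flips, Eq. (A4) gives

$$e'=-iH_\sigma e-\gamma\chi_\sigma-\rho-\chi_\sigma'.$$

At a flip out of $\sigma$, the error jumps by $\Delta=\chi_\sigma-\chi_{-\sigma}$. The jump times its rate is $\gamma p_{-\sigma}\Delta=\gamma(\chi_\sigma-\bar\chi)$, which cancels the large term $-\gamma\chi_\sigma$. Therefore

$$\|e(\tau)\|^2=\|e(0)\|^2-2\,\mathrm{Re}\!\int_0^\tau\!\langle e|\gamma\bar\chi+\rho+\chi'_\sigma\rangle\,d\tau'+\sum_{\rm flips}\|\Delta\|^2+\mathcal M(\tau).$$

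Here the martingale $\mathcal M$ is the sum over flips of $2\,\mathrm{Re}\langle e|\Delta\rangle$, with $e$ taken just before each flip, minus its compensator.

Let $Z^2=\mathbb E\sup_{\tau\le2T}\|e\|^2$, which is finite. Let $J=8\nu T\sup\|\Delta\|^2\lesssim\nu^{-1/2}$. The sum of $\|\Delta\|^2$ has expectation at most $J$, and $\mathbb E\,\mathcal M(2T)^2\le4JZ^2$. Doob's inequality gives $\mathbb E\sup|\mathcal M|\le4J^{1/2}Z$.

With Eqs. (A3) and (A5), we find $Z^2\lesssim\nu^{-1/2}+\nu^{-1/4}Z$, so $Z\lesssim\nu^{-1/4}$. It follows that

$$\mathbb E\sup_{\tau\le2T}\|\psi(\tau)-\bar\psi(\tau)\|^2\lesssim\nu^{-1/2}, \tag{A6}$$

where both states are taken at the unit's own time.

*6. Clocks and the full array.* Since $\dot\tau=1+\sigma s$, we have $\tau\le2t$. In laboratory time,

$$d(\sigma s)=\sigma\dot s\,dt-2\nu\sigma s\,dt+d\mathcal N,$$

where $\mathcal N$ is a martingale with $\mathbb E\,\mathcal N(T)^2\le4\nu T$. Solving for $\tau-t=\int\sigma s\,dt$ and applying Doob's inequality gives $\mathbb E\sup|\tau-t|^2\lesssim\nu^{-1}$.

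For $\xi=\bar\psi(\tau)-\bar\psi(t)$, the target equation implies

$$\|\xi\|^2\le\|A(0)^{1/2}\xi\|\,\|A(0)^{-1/2}\xi\|\lesssim|\tau-t|.$$

The clock error thus adds $O(\nu^{-1/2})$ to Eq. (A6). The propagators of different units are unitary and act on different tensor factors. The norm error of the array is therefore at most the sum of the $K$ single-unit errors, which proves Eq. (7). ∎

*Smooth ramps.* Fix a draw, and replace each flip in Eq. (6) by a smooth monotone step of duration $\eta$. As $\eta\to0$, the clocks converge uniformly. The co-moving coupling $\kappa_j^\eta$ converges to $\kappa_j$ in $L^1$, with uniformly bounded total variation.

The energy $\mathcal E=\langle H\rangle+16B+1$ obeys $|d\mathcal E|\le\mathcal E\,(|d\kappa_j|+\|V'\|\,d\tau)$, so it stays bounded uniformly in $\eta$. Differentiating $\langle\psi^\eta|\psi\rangle$ then gives

$$\|\psi^\eta-\psi\|^2\le2\int|\kappa_j^\eta-\kappa_j|\,\|\Gamma\psi^\eta\|\,\|\Gamma\psi\|\,d\tau\to0.$$

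The same argument covers short ramps from and back to $\lambda_j=1$.

### B. Proof of Theorem 3

Set $b=1$. Constants may depend on $T$, $\kappa_0$ and $L$, but not on $n$ or on the protocol.

*Setup.* The center of mass separates, and we give it any finite-energy state. The relative $s$-wave function $u(r,\tau)$ has energy $\int_0^\infty|\partial_ru|^2dr-\kappa_j|u(0)|^2$. For $\bar\kappa=\pm1$, the scattering states of the target Hamiltonian $\bar H$ are

$$u_k(r)=\sqrt{\frac2\pi}\,\frac{k\cos kr-\bar\kappa\sin kr}{\sqrt{1+k^2}},$$

with energy $k^2$. Unit 1 starts in the dimer $\sqrt2e^{-r}$, and unit 2 in the packet $\int_0^1u_k\,dk$.

Let $P$ project onto $k\ge1$, and let $\delta^2$ be the left side of Eq. (8). The target states $\bar u$ satisfy $P\bar u=0$ at all times. Hence $\|Pu\|\le\delta$ in both units.

We use only laboratory times up to $t_0=\min(T,L^{-2})$. Each unit's own time then covers a window $[0,\tau_0]$ with $t_0L^{-2}\le\tau_0\le1$. On this window define

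$$f=\kappa_j-\bar\kappa,\quad q=u(0,\tau),\quad\bar q=\bar u(0,\tau),\quad\zeta=fq,\quad\varrho=f(q-\bar q),$$

and extend these functions by zero. Write $\hat\zeta(E)=\int e^{iE\tau}\zeta\,d\tau$ and $\|\zeta\|_\alpha^2=\int(1+E^2)^\alpha|\hat\zeta|^2dE$.

Let $|0\rangle$ denote evaluation at $r=0$. Duhamel's formula reads

$$u(\tau)-\bar u(\tau)=i\int_0^\tau e^{-i\bar H(\tau-x)}|0\rangle\,\zeta(x)\,dx. \tag{B1}$$

*1. Two bounds valid in both units.* Let $w=\int_1^2u_k\,dk$. Then $w(0)>0$, and both $w$ and $\bar Hw$ lie in the range of $P$. Integrating

$$\langle w|u\rangle'=-i\langle\bar Hw|u\rangle+iw(0)\zeta$$

gives $|\int_0^\tau\zeta\,dx|\lesssim\delta$ for every $\tau$. An integration by parts in $\hat\zeta$ then yields

$$\|\zeta\|_{-1}\lesssim\delta. \tag{B2}$$

By Eq. (B1), $q-\bar q$ is a causal convolution of $\zeta$. Its transfer function is $\langle0|(\bar H-z)^{-1}|0\rangle=(\sqrt{-z}-\bar\kappa)^{-1}$, which is $O(|z|^{-1/2})$ on the line $\mathrm{Im}\,z=1$. We apply Plancherel's theorem on that line. The weight $e^{-\tau}$ changes only constants, because $\zeta$ is supported in $[0,1]$. Since $f$ is bounded,

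$$\|\varrho\|_0\lesssim\|\zeta\|_{-1/2}. \tag{B3}$$

*2. Unit 2 forces the field to the BCS side.* Interpolation in Eq. (B3), together with Eq. (B2), gives

$$\|\varrho\|_0^2\lesssim\|\zeta\|_0\|\zeta\|_{-1}\lesssim(1+\|\varrho\|_0)\,\delta.$$

Thus $\|\varrho\|_0\lesssim\delta^{1/2}$, and so $|\int f\bar q\,d\tau|=|\int(\zeta-\varrho)\,d\tau|\lesssim\delta^{1/2}$.

Divide $[0,t_0]$ into at most $n+1$ intervals on which $\kappa$ does not change sign. Let $S$ be the union of those with $\kappa\le0$. In unit 2 we have $f\ge1$ outside $S$, and $f$ is bounded on $S$. Moreover, $\mathrm{Re}\,\bar q=\int_0^1u_k(0)\cos(k^2\tau)\,dk$ lies between two positive constants.

Either $\delta$ exceeds a positive constant, and the theorem holds, or $|S|\gtrsim1$. We continue with the second case. Since the clock rates are bounded, the image $S_1$ of $S$ in the time of unit 1 also has $|S_1|\gtrsim1$.

*3. Survival of the dimer constrains $f$.* In unit 1, $\bar q=\sqrt2e^{i\tau}$. Equation (B1) gives

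$$\delta^2\ge\|Pu(\tau_0)\|^2=\int_1^\infty\frac{\sqrt E}{\pi(1+E)}\,|\hat\zeta(E)|^2\,dE.$$

Together with Eq. (B2), this shows that $\int_{-1}^\infty(1+E^2)^{-1/4}|\hat\zeta|^2dE\lesssim\delta^2$.

Now $\hat\zeta(E)=\sqrt2\hat f(E+1)+\hat\varrho(E)$, and $|\hat f|$ is even because $f$ is real. Hence

$$\|f\|_{-1/4}\lesssim\delta+\|\varrho\|_0. \tag{B4}$$

Using Eqs. (B2)–(B4) and interpolation,

$$\|\zeta\|_{-1/4}\lesssim\|f\|_{-1/4}+\|\varrho\|_0\lesssim\delta+\|\zeta\|_{-1/2}\lesssim\delta+\delta^{1/3}\|\zeta\|_{-1/4}^{2/3}.$$

The left side is finite, so it is $\lesssim\delta$. Equations (B3) and (B4) then give $\|f\|_{-1/4}\lesssim\delta$.

*4. Counting crossings.* The set $S_1$ consists of at most $n+1$ intervals, whose lengths $\ell_i$ sum to at most 1. The squared increment of its indicator is at most the sum of the squared increments for the separate intervals. The Gagliardo formula for the Sobolev norm therefore gives

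$$\|1_{S_1}\|_{1/4}^2\lesssim|S_1|+\iint\frac{|1_{S_1}(x)-1_{S_1}(y)|^2}{|x-y|^{3/2}}\,dx\,dy\lesssim1+\sum_i\ell_i^{1/2}\lesssim\sqrt{n+1}.$$

In unit 1 we have $f\le-1$ on $S_1$. Consequently,

$$1\lesssim|S_1|\le\Big|\int f\,1_{S_1}\,d\tau\Big|\le\|f\|_{-1/4}\,\|1_{S_1}\|_{1/4}\lesssim\delta\,(n+1)^{1/4},$$

which is Eq. (8). ∎

### C. Averaging for condensates

The argument is standard; see Ref. [18] for free space. Let $h_0=-\nabla^2/2+v$ in a cuboid, with $v$ static and bounded. Its domain $\mathcal D=H^2\cap H_0^1$ is an algebra of bounded functions, so $F(\varphi)=|\varphi|^2\varphi$ is locally Lipschitz on $\mathcal D$. Assume that the solution $\bar\varphi$ with coupling $\bar g_j$ stays in $\mathcal D$ on the closed time interval considered, which excludes collapse.

In the interaction picture, the equation for $\varphi-\bar\varphi$ contains a term proportional to $F(\varphi)-F(\bar\varphi)$ and the source

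$$I(\tau)=\int_0^\tau\Big(\frac g{\lambda_j}-\bar g_j\Big)\,e^{ixh_0}F(\bar\varphi(x))\,dx.$$

The bracket is bounded and its primitive is $O(1/\Omega)$. The remaining factor is continuous in $\mathcal D$ and continuously differentiable in $L^2$. Approximating that factor by step functions shows that $I\to0$ uniformly in $\mathcal D$. Integrating by parts shows that $I=O(1/\Omega)$ in $L^2$.

Grönwall's inequality in $\mathcal D$ keeps $\varphi$ bounded for large $\Omega$. A second application, in $L^2$, gives $\|\varphi-\bar\varphi\|=O(1/\Omega)$. The clock offset $(s_j/\Omega)\sin\Omega t$ contributes at the same order. ∎
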